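\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cp}{{\rm cap}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\title[The exact range of Adams' inequality]{The exact range of Adams' capacitary strong type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all exponents $q>0$ for which the capacitary strong type inequality conjectured by D. R. Adams is valid. For Riesz potentials it was known for $q\geq1$, and we show that the exact range is $q>\frac{n-\alpha s}{n-\alpha}$. We also determine the order of the best constant near the endpoint and remove the a priori integrability assumption on the potential. These results come from a necessary and sufficient condition of Muckenhoupt type that applies to every radially decreasing kernel. Bessel potentials and related function spaces are treated as well.
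\end{abstract}

\section{Introduction}

Fix an integer $n\geq1$ and real numbers $s>1$ and $0<\alpha<\frac ns$. A nonnegative measurable function $f$ on $\RR^n$ has the Riesz potential
$$I_\alpha f(x):=\gamma(n,\alpha)\int_{\RR^n}|x-y|^{\alpha-n}f(y)\,dy,$$
where $\gamma(n,\alpha)>0$ is the usual normalizing constant. The corresponding capacity of a set $E\subset\RR^n$ is
$$\cp_{\alpha,s}(E):=\inf\big\{\|g\|_{L^s}^s:\ g\geq0,\ I_\alpha g\geq1\text{ on }E\big\}.$$
Integrals against a capacity are taken in the sense of Choquet. Thus, for $v\geq0$ and $q>0$,
$$\int_{\RR^n}v\,d\cp_{\alpha,s}:=\int_0^\infty\cp_{\alpha,s}(\{v>t\})\,dt,\qquad
\|v\|_{L^q(\cp_{\alpha,s})}^q:=\int_{\RR^n}v^q\,d\cp_{\alpha,s}.$$

The capacitary inequality of Maz'ya, in the form reached through the work of Adams, Dahlberg, and Hansson (see \cite[Chapter 7]{AH}), bounds $\|I_\alpha f\|_{L^s(\cp_{\alpha,s})}$ by a multiple of $\|f\|_{L^s}$. Adams \cite[p.~22]{Ada} proposed the extension
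\begin{equation}\label{adams}
\int_{\RR^n}(I_\alpha f)^q\,d\cp_{\alpha,s}\leq A\int_{\RR^n}f^s(I_\alpha f)^{q-s}\,dx
\end{equation}
for $q\geq1$, and proved it for integer $\alpha$ and $1\leq q<s+\frac n{n-\alpha}$. Ooi and Phuc treated $q=1$ in \cite{OP2}. They then proved the conjecture in \cite[Theorem 1.1]{OP4}, where \eqref{adams} is obtained for all $q\geq1$ under the assumption $I_\alpha f\in L^q(\cp_{\alpha,s})$. Exponents below $1$ have been studied for the maximal function on Choquet spaces \cite{OP2,OP3}, but we know of no earlier result on \eqref{adams} with $q<1$.

Our first theorem decides \eqref{adams} for every $q>0$. The threshold is
$$q_*:=\frac{n-\alpha s}{n-\alpha}\in(0,1).$$

\begin{theorem}\label{Riesz} Let $s>1$ and $0<\alpha<\frac ns$.

{\rm(i)} If $q>q_*$, then \eqref{adams} holds for all nonnegative measurable $f$ with $I_\alpha f\not\equiv\infty$. For $q_*<q\leq1$ the least constant satisfies
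$$A\simeq(q-q_*)^{-s},$$
with implicit constants depending only on $n,\alpha,s$.

{\rm(ii)} If $0<q\leq q_*$, then \eqref{adams} fails on the class of bounded functions with compact support. It still fails if its left-hand side is replaced by $\sup_{t>0}t^q\cp_{\alpha,s}(\{I_\alpha f>t\})$.
\end{theorem}

The condition on $f$ in (i) cannot be weakened when $q<s$. If $I_\alpha f\equiv\infty$, as for the example $f=e^{|x|^2}$ in \cite{OP4}, then the right-hand side of \eqref{adams} vanishes. For every other $f$, finiteness of the right-hand side now implies $I_\alpha f\in L^q(\cp_{\alpha,s})$. This removes the a priori assumption of \cite{OP4} for $1\leq q<s$ as well.

Hansson \cite{Han} proved Maz'ya's inequality for all radially decreasing kernels, and we solve the problem in the same generality. By a \emph{kernel} we mean a function $K(x)=k(|x|)$ in $L^1(\RR^n)+L^{s'}(\RR^n)$, where $k:(0,\infty)\to[0,\infty)$ is nonincreasing, right-continuous, and not identically zero, and $K(0)=k(0+)$. The integrability at infinity only excludes the case in which all sets have capacity zero. We call $K$ \emph{doubling} if $k(r)\leq Dk(2r)$ for some $D$ and all $r>0$. Define $\cp=\cp_{K,s}$ as above, with $K*g$ in place of $I_\alpha g$. Adams' inequality becomes
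\begin{equation}\label{adamsK}
\int_{\RR^n}(K*f)^q\,d\cp\leq A\,J_q(f),\qquad J_q(f):=\int_{\RR^n}f^s(K*f)^{q-s}\,dx.
\end{equation}
Let $A_q\in[0,\infty]$ be the least constant for which \eqref{adamsK} holds for all nonnegative bounded $f$ with compact support. For $0<q\leq1$ put
\begin{equation}\label{Bq}
\BB_q:=\sup_{r>0}\left(\int_{\RR^n}\min\{K,k(r)\}^q\,d\cp\right)\left(\int_{|x|<r}K^{\frac{s-q}{s-1}}\,dx\right)^{s-1}.
\end{equation}
This quantity involves only the kernel and the capacities of balls.

\begin{theorem}\label{General} Let $s>1$ and let $K$ be a kernel.

{\rm(i)} If $q\geq1$, then $A_q\leq C(n,s,q)$.

{\rm(ii)} If $0<q<1$, then $A_q<\infty$ if and only if $\BB_q<\infty$. More precisely,
$$c(n,s,q)\,\BB_q\leq A_q\leq C(n,s,q)(1+\BB_q).$$

{\rm(iii)} If $A_q<\infty$, then \eqref{adamsK} holds for all nonnegative $f\in L^s(\RR^n)$. If in addition $K$ is doubling or $q\geq s$, it holds for all nonnegative measurable $f$ with $K*f\not\equiv\infty$.
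\end{theorem}

There are kernels that lie in no $L^p_{\rm loc}$ with $p>1$, and for these $\BB_q=\infty$ for all $q<1$. So the range $q\geq1$ proposed by Adams is exactly the range that is valid for every kernel. For general kernels some restriction on the growth of $f$ is needed; see Remark \ref{growth}.

The estimates of \cite{OP4} for related function spaces extend to the same range. For $0<q<s$ and measurable $f$, let
\begin{align*}
\|f\|_{O_q}&:=\inf\Big\{\Big(\int_{\RR^n}|f|^sw^{q-s}dx\Big)^{\frac1s}:\ w\geq0\text{ measurable},\ \|w\|_{L^q(\cp)}\leq1\Big\},\\
\|f\|_{KV_q}&:=\inf\big\{J_q(h)^{\frac1q}:\ \|h\|_{O_q}<\infty,\ h\geq|f|\text{ a.e.}\big\}.
\end{align*}
For the Riesz kernel and $q\geq1$ these define the space $\dot{\widetilde O}{}^{\alpha,s}_q$ and the Kalton--Verbitsky space of \cite{OP4}; see also \cite{KV}.

\begin{theorem}\label{Spaces} Let $K$ be a kernel, let $0<q<s$, and suppose that $A_q<\infty$. Then
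\begin{equation}\label{OKV}
\big\|K*|f|\big\|_{L^q(\cp)}\lesssim\|f\|_{O_q}\simeq\|f\|_{KV_q},
\end{equation}
and \eqref{adamsK} holds for all $f\geq0$ with $K*f\in L^q(\cp)$. Moreover, for every function $v$,
\begin{equation}\label{norms}
\|v\|_{L^q(\cp)}\simeq\inf_f\|f\|_{O_q}\simeq\inf_fJ_q(f)^{\frac1q},
\end{equation}
where $f$ runs over the nonnegative functions in $O_q$ with $K*f\geq|v|$ quasi-everywhere. Conversely, the first inequality in \eqref{OKV} implies $A_q<\infty$.
\end{theorem}

The proof of \eqref{adams} in \cite{OP4} uses duality in $L^1(\cp_{\alpha,s})$ together with an integration by parts inequality that requires $q\geq1$. We construct instead a function $g$ with $(K*f)^{q/s}\leq K*g$ and $\|g\|_{L^s}^s\lesssim J_q(f)$. The construction separates near and far contributions to a potential, as in Hedberg's method \cite{Hed}, at a radius chosen at each point so that the two are equal. The condition $\BB_q<\infty$ then enters in the way that Muckenhoupt's condition enters the weighted Hardy inequality \cite{Muc}.

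Finally, we state the result for the Bessel kernel $G_\alpha$. The case $q\geq1$, $\alpha s\leq n$, with the a priori assumption on the potential, is in \cite[Section 10]{OP4}.

\begin{theorem}\label{Bessel} Let $s>1$, $\alpha>0$, $q>0$, and $K=G_\alpha$. Then $A_q<\infty$ if and only if either $\alpha s\geq n$, or $\alpha s<n$ and $q>q_*$. In these cases \eqref{adamsK} holds for all nonnegative measurable $f$ with $G_\alpha*f\not\equiv\infty$.
\end{theorem}

\medskip
\noindent{\bf Notation.} We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $f(E)=\int_Ef\,dx$. The functions $f$ are finite a.e., and a product $f^sw^{q-s}$ is zero wherever $f=0$. The relation $X\lesssim Y$ means $X\leq CY$, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. For $0<q<s$ we set
$$\theta:=\frac qs,\qquad p:=\frac{s-q}{s-1},\qquad\text{so that}\qquad\frac p{s'}=1-\theta.$$
Note that $p\geq1$ exactly when $q\leq1$.

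\section{Radially decreasing kernels}

Let $K$ be a kernel. The potential of a nonnegative function is lower semicontinuous, and it is finite a.e. if the function lies in $L^s$. The capacity is translation invariant, countably subadditive, and continuous along increasing sequences of sets \cite[Section 2.3]{AH}. Balls have finite capacity. Their capacity is positive by H\"older's inequality, because $K*\chi_{B_r}\in L^{s'}$.

We use two classical theorems. The first is the capacitary strong type inequality (\cite{Han}, \cite[Theorem 7.1.1]{AH}): for $g\geq0$,
\begin{equation}\label{CSI}
\int_{\RR^n}(K*g)^s\,d\cp\leq C(n,s)\int_{\RR^n}g^s\,dx.
\end{equation}
The second is the boundedness principle \cite[Theorem 2.6.2]{AH}: there is $Q=Q(n)\geq1$ such that every nonnegative Radon measure $\mu$ satisfies
\begin{equation}\label{BP}
\sup_{\RR^n}K*\mu\leq Q\sup_{{\rm supp}\,\mu}K*\mu.
\end{equation}

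A covering argument and the test function $\chi_{B_{2t}}/K(B_t)$ give, respectively,
\begin{equation}\label{balls}
\cp(B_{\lambda t})\leq C(n)\lambda^n\cp(B_t)\quad(\lambda\geq1),\qquad\cp(B_t)\leq|B_{2t}|\,K(B_t)^{-s}.
\end{equation}
Let $\nu_q$ be the measure on $(0,\infty)$ with $\nu_q((r,\infty))=k(r)^q$, and put $\nu=\nu_1$. Write $K_r:=\min\{K,k(r)\}$ for $r>0$ and $K_0:=K$. Then
\begin{equation}\label{layer}
K_r(x)^q=\int_{(r,\infty)}\chi_{B_t}(x)\,d\nu_q(t),\qquad K_r*f(x)=\int_{(r,\infty)}f(B_t(x))\,d\nu(t).
\end{equation}
For any Borel measure $\sigma$ on $(0,\infty)$, the level sets of $\int\chi_{B_t}d\sigma(t)$ are concentric balls, and so
\begin{equation}\label{radial}
\int_{\RR^n}\Big(\int\chi_{B_t}\,d\sigma(t)\Big)d\cp=\int\cp(B_t)\,d\sigma(t).
\end{equation}
Thus $\BB_q=\sup_{r>0}S(r)N(r)^{s-1}$, where
\begin{equation}\label{SN}
S(r):=\int_{(r,\infty)}\cp(B_t)\,d\nu_q(t),\qquad N(r):=\int_{B_r}K^p\,dx.
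\end{equation}
Since $S(r)>0$ for small $r$, the condition $\BB_q<\infty$ forces $N$ to be finite and continuous.

The first lemma is a truncated form of the integration by parts inequality of \cite{Ver,GV}.

\begin{lemma}\label{IBP} Let $f\geq0$, $u=K*f$, $a\geq0$, and $0<M\leq\infty$. Then, everywhere,
$$K*\big(f\min\{u,M\}^a\big)\geq\tfrac12(2Q)^{-a}\,u\min\{u,M\}^a.$$
\end{lemma}

\begin{proof}
For $0<\lambda<\infty$ the set $\{u\leq\lambda\}$ is closed. Hence \eqref{BP}, applied to bounded truncations of $f\chi_{\{u\leq\lambda\}}$, gives $K*(f\chi_{\{u\leq\lambda\}})\leq Q\lambda$. If $\lambda\leq M$, it follows that
$$K*\big(f\min\{u,M\}^a\big)(x)\geq\lambda^aK*(f\chi_{\{u>\lambda\}})(x)\geq\lambda^a(u(x)-Q\lambda).$$
When $0<u(x)<\infty$, take $\lambda=\min\{u(x),M\}/(2Q)$. When $u(x)=\infty$, any $\lambda\in(0,M)$ will do.
\end{proof}

The next lemma is an integral version of the argument by which $L^1(\cp)$ is normed in \cite{OP1} and \cite[Theorem 6.2]{OP4}.

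\begin{lemma}\label{super} Let $\omega$ be a $\sigma$-finite Borel measure on $\RR^n\times(0,\infty)$. There is $g\geq0$ such that, for all $x$,
$$\int\chi_{B_r(y)}(x)\,d\omega(y,r)\leq(K*g(x))^s,\qquad\|g\|_{L^s}^s\leq C(n)\int\cp(B_r)\,d\omega(y,r).$$
\end{lemma}

\begin{proof}
By \eqref{balls} we can choose Borel functions $g_r\geq0$, independent of $r$ on each interval $(2^{i-1},2^i]$, with $K*g_r\geq1$ on $B_r$ and $\|g_r\|_{L^s}^s\leq C(n)\cp(B_r)$. Define $g(z)^s=\int g_r(z-y)^s\,d\omega(y,r)$. Fubini's theorem gives the norm bound, and Minkowski's integral inequality gives
$$(K*g(x))^s\geq\int\big(K*g_r(x-y)\big)^s\,d\omega(y,r)\geq\int\chi_{B_r(y)}(x)\,d\omega(y,r).\qedhere$$
\end{proof}

\begin{lemma}\label{B1} Every kernel satisfies $\BB_1\leq2^ns'$.
\end{lemma}

\begin{proof}
Here $p=1$ and $N(t)=K(B_t)$. Put $d\sigma(t)=|B_t|\,d\nu(t)$. By \eqref{layer} we have $N(t)\geq\sigma((0,t])$. Also, the set of $t$ with $\sigma((0,t])\leq\tau$ has $\sigma$-measure at most $\tau$. Therefore \eqref{balls} yields
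\begin{align*}
S(r)&\leq2^n\int\max\{N(r),\sigma((0,t])\}^{-s}\,d\sigma(t)\\
&\leq2^n\int_0^\infty\max\{N(r),\tau\}^{-s}\,d\tau=2^ns'N(r)^{1-s}.\qedhere
\end{align*}
\end{proof}

\section{Doubling kernels}

This section contains the main estimate.

\begin{proposition}\label{main} Let $K$ be doubling with constant $D$, let $0<q\leq1$, and suppose that $\BB_q<\infty$. If $f\geq0$ and $u=K*f\not\equiv\infty$, then there is $g\geq0$ such that $u^{q/s}\leq K*g$ everywhere and
$$\|g\|_{L^s}^s\leq C(n,s)D^s(1+\BB_q)J_q(f).$$
Consequently, by \eqref{CSI}, inequality \eqref{adamsK} holds for $f$ with $A=C(n,s)D^s(1+\BB_q)$.
\end{proposition}

\begin{proof}
We may assume that $f$ is a Borel function that does not vanish a.e. Doubling implies $k>0$, so $u>0$ and $N$ is strictly increasing.

Choose $x_0$ with $u(x_0)<\infty$. For fixed $x$ and $\epsilon>0$, doubling gives $K_\epsilon(x-\cdot)\leq CK(x_0-\cdot)$. Hence
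$$0<U_\epsilon(x):=K_\epsilon*f(x)<\infty\qquad\text{for all }x\in\RR^n,\ \epsilon>0.$$
In particular $f\in L^1_{\rm loc}$, and $u\leq(K\chi_{B_1})*f+U_1$ is finite a.e. We discard the null set $\{u=\infty\}$ from all integrals in $y$ below. For every other $y$, let $\rho(y)\in(0,\infty)$ be the least radius such that
\begin{equation}\label{rho}
\int_{|z-y|<\rho(y)}K(y-z)f(z)\,dz=\int_{|z-y|\geq\rho(y)}K(y-z)f(z)\,dz=\frac{u(y)}2.
\end{equation}
This radius exists by continuity and is a Borel function of $y$. Put
$$F:=f^su^{q-s},\qquad\beta:=\frac{s-1}2.$$
We estimate the mass of $f$ in a ball $B=B_r(x)$ by splitting $B$ according to the size of $\rho$.

\medskip
\noindent{\it Step 1: the part of $B$ where $\rho>r$.} Let $y\in B$ and $\rho(y)>r$. If $|z-y|\geq\rho(y)$, then $\max\{|x-z|,r\}\leq2|y-z|$, and so $K(y-z)\leq DK_r(x-z)$. By \eqref{rho} we get $u(y)\leq2DU_r(x)$. Since $f=F^{1/s}u^{1-\theta}$,
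\begin{equation}\label{far}
\int_{B\cap\{\rho>r\}}f\,dy\leq\big(2DU_r(x)\big)^{1-\theta}\int_BF^{1/s}\,dy.
\end{equation}

\medskip
\noindent{\it Step 2: the part of $B$ where $\rho\leq r$.} Let $0<R\leq r$. On $B\cap\{\rho\leq R\}$, \eqref{rho} gives $u\leq2(K\chi_{B_R})*(f\chi_{B_{2r}(x)})$. As $p\geq1$, Young's inequality shows that
$$\int_{B\cap\{\rho\leq R\}}u^p\,dy\leq m\,N(R),\qquad m:=2^pf(B_{2r}(x))^p.$$
Thus the measure $u^p\,dy$ on $B\cap\{\rho\leq r\}$ gives mass at most $m\min\{\tau,N(r)\}$ to the set $\{N(\rho)\leq\tau\}$. It follows that
$$\int_{B\cap\{\rho\leq r\}}u^pN(\rho)^{-\frac12}\,dy\leq\frac m2\int_0^\infty\tau^{-\frac32}\min\{\tau,N(r)\}\,d\tau=2mN(r)^{\frac12}.$$
We apply H\"older's inequality to the factorization
$$f=\big(FN(\rho)^\beta\big)^{\frac1s}\big(u^pN(\rho)^{-\frac12}\big)^{\frac1{s'}}$$
and obtain
\begin{equation}\label{near}
\int_{B\cap\{\rho\leq r\}}f\,dy\leq4H(x,r)^{\frac1s}f(B_{2r}(x))^{1-\theta},
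\end{equation}
where
$$H(x,r):=N(r)^\beta\int_{B_r(x)\cap\{\rho\leq r\}}FN(\rho)^\beta\,dy.$$

\medskip
\noindent{\it Step 3: a pointwise bound.} Add \eqref{far} and \eqref{near} and integrate over $r>\epsilon$ with respect to $\nu$. For such $r$ we have $U_r\leq U_\epsilon$. Doubling also gives
$$\int_{(\epsilon,\infty)}f(B_{2r}(x))\,d\nu(r)=\int_{\RR^n}k\big(\max\{|x-z|/2,\epsilon\}\big)f(z)\,dz\leq DU_\epsilon(x).$$
By \eqref{layer} and H\"older's inequality with exponents $\frac1\theta$ and $\frac1{1-\theta}$,
$$U_\epsilon(x)\leq4DU_\epsilon(x)^{1-\theta}\Big[K*F^{1/s}(x)+\Big(\int H(x,r)^{\frac1q}\,d\nu(r)\Big)^\theta\Big].$$
The function $H(x,\cdot)$ is nondecreasing. Each of its level sets is therefore a half-line $I$, for which $\nu(I)^q=\nu_q(I)$. Minkowski's inequality in $L^{1/q}(\nu)$ now gives
$$\Big(\int H(x,r)^{\frac1q}\,d\nu(r)\Big)^q\leq\int_0^\infty\nu(\{H(x,\cdot)>\tau\})^q\,d\tau=\int H(x,r)\,d\nu_q(r).$$
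Call the last integral $V(x)$. We divide by $U_\epsilon(x)^{1-\theta}$, which is positive and finite, and let $\epsilon\to0$. This proves that, at every point,
\begin{equation}\label{point}
u^\theta\leq4D\big(K*F^{1/s}+V^{1/s}\big).
\end{equation}

\medskip
\noindent{\it Step 4: a potential that dominates $V^{1/s}$.} We have $V(x)=\int\chi_{B_r(y)}(x)\,d\omega(y,r)$ with
$$d\omega(y,r)=\chi_{\{\rho(y)\leq r\}}F(y)N(\rho(y))^\beta N(r)^\beta\,dy\,d\nu_q(r).$$
Put $d\sigma(r)=\cp(B_r)\,d\nu_q(r)$. By \eqref{SN} and the continuity of $N$, we have $\sigma([r,\infty))\leq\BB_qN(r)^{-2\beta}$ for all $r>0$. Hence, for every $R>0$,
\begin{align*}
\int_{[R,\infty)}N^\beta\,d\sigma&=\int_0^\infty\sigma(\{r\geq R:N(r)^\beta>\tau\})\,d\tau\\
&\leq\BB_q\int_0^\infty\max\{\tau,N(R)^\beta\}^{-2}\,d\tau=2\BB_qN(R)^{-\beta}.
\end{align*}
Taking $R=\rho(y)$ and integrating in $y$, we find
$$\int\cp(B_r)\,d\omega(y,r)\leq2\BB_q\int_{\RR^n}F\,dy=2\BB_qJ_q(f).$$
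Lemma \ref{super} provides $g_0\geq0$ with $V^{1/s}\leq K*g_0$ and $\|g_0\|_{L^s}^s\leq C(n)\BB_qJ_q(f)$. By \eqref{point}, the function $g=4D(F^{1/s}+g_0)$ has the required properties.
\end{proof}

\begin{corollary}\label{above1} Let $K$ be doubling with constant $D$ and let $1\leq q\leq s$. Then \eqref{adamsK} holds with $A=C(n,s)D^s$ for all $f\geq0$ with $K*f\not\equiv\infty$.
\end{corollary}

\begin{proof}
The case $q=1$ follows from Proposition \ref{main} and Lemma \ref{B1}. For $q>1$ let $u=K*f$, $u_M=\min\{u,M\}$, and $f_M=fu_M^{q-1}$, where $0<M<\infty$. Then $K*f_M\leq M^{q-1}u$ is not identically infinite. By Lemma \ref{IBP}, $K*f_M\geq c\,u\,u_M^{q-1}\geq c\,u_M^q$ with $c=c(n,s)$. The case $q=1$, applied to $f_M$, gives
$$\int_{\RR^n}u_M^q\,d\cp\leq CD^sJ_1(f_M)\leq CD^s\int_{\RR^n}f^su^{1-s}u_M^{q-1}\,dx\leq CD^sJ_q(f).$$
Now let $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{General}}

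We begin with the necessity of the condition $\BB_q<\infty$.

\begin{proposition}\label{nec} Let $K$ be a kernel and $0<q\leq1$. Then $\BB_q\leq C(n,s)q^{-s}A_q$. Moreover, if
\begin{equation}\label{weak}
\sup_{t>0}t^q\cp(\{K*f>t\})\leq A\,J_q(f)
\end{equation}
for all nonnegative bounded $f$ with compact support, then $K\in L^p_{\rm loc}(\RR^n)$.
\end{proposition}

\begin{proof}
Fix $r>0$ and $\epsilon>0$ with $k(\epsilon)>0$. Put $b=s/q>1$, $\psi(y)=K_\epsilon(2y)^p$, and $\Lambda(t)=\psi(B_t)$. We test with the bounded function
$$f(y)=b\,\psi(y)\Lambda(|y|)^{b-1}\chi_{B_{r/2}}(y),$$
which satisfies $f(B_t)=\Lambda(t)^b$ for $t\leq r/2$. For $0<|y|<r/2$,
$$K*f(y)\geq k(2|y|)f(B_{|y|})\geq\psi(y)^{1/p}\Lambda(|y|)^b.$$
Since $(s-q)/p=s-1$ and $bq=s$, this gives $f^s(K*f)^{q-s}\leq b^s\psi\chi_{B_{r/2}}$. Hence
$$J_q(f)\leq b^s\Lambda_0,\qquad\Lambda_0:=\Lambda(r/2)=2^{-n}\int_{B_r}K_\epsilon^p\,dx.$$

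On the other hand, $|x-y|\leq\max\{2|x|,r\}$ for $y\in B_{r/2}$. Thus $K*f(x)\geq\Lambda_0^bK_r(2x)$ for all $x$. By \eqref{layer}, \eqref{radial}, and \eqref{balls},
$$\int_{\RR^n}(K*f)^q\,d\cp\geq\Lambda_0^s\int_{(r,\infty)}\cp(B_{t/2})\,d\nu_q(t)\geq c(n)\Lambda_0^sS(r).$$
Therefore $S(r)\Lambda_0^{s-1}\leq C(n)b^sA_q$, and the first assertion follows as $\epsilon\to0$.

We also have $K*f\geq\Lambda_0^bk(r)$ on $B_{r/2}$. So \eqref{weak} implies
$$k(r)^q\cp(B_{r/2})\Lambda_0^{s-1}\leq b^sA.$$
Choosing $r$ with $k(r)>0$ and letting $\epsilon\to0$, we get $N(r)<\infty$.
\end{proof}

For sufficiency we replace $K$ by a doubling majorant. Given $0<q\leq s$, let
\begin{equation}\label{tilde}
q_1:=\min\{q,1\},\qquad L:=\frac{ns+1}{q_1},\qquad\widetilde K(x):=\sum_{l=0}^\infty2^{-Ll}K(2^{-l}x).
\end{equation}
Since $L\geq n+1$, the series converges in $L^1+L^{s'}$, and $\widetilde K$ is a kernel. It satisfies $\widetilde K\geq K$ and $\widetilde K(2x)\geq2^{-L}\widetilde K(x)$. Objects associated with $\widetilde K$ will carry a tilde.

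\begin{proposition}\label{major} Let $0<q\leq s$ and $\BB_{q_1}<\infty$. Then \eqref{adamsK} holds with $A=C(n,s,q)(1+\BB_{q_1})$ for all $f\geq0$ with $\widetilde K*f\not\equiv\infty$.
\end{proposition}

\begin{proof}
We first compare the two capacities. Let ${\bf M}$ be the Hardy--Littlewood maximal operator, and let $g\geq0$ and $\lambda\geq1$. For $z\in B_t(x)$ we have $g(B_{\lambda t}(x))\leq|B_{(\lambda+1)t}|\,{\bf M}g(z)$. Averaging in $z$ and using \eqref{layer}, we get
$$K(\cdot/\lambda)*g\leq(\lambda+1)^nK*{\bf M}g.$$
Hence $\widetilde K*g\leq C(n)K*{\bf M}g$. Since ${\bf M}$ is bounded on $L^s$,
\begin{equation}\label{capeq}
\widetilde{\cp}\leq\cp\leq C(n,s)\,\widetilde{\cp}.
\end{equation}

Next we show that $\widetilde\BB_q\leq C(n,s)\BB_q$ if $q<1$. By Minkowski's inequality,
$$\widetilde N(r)^{\frac1p}\leq\sum_{l\geq0}2^{-Ll+nl/p}N(2^{-l}r)^{\frac1p}\leq2N(r)^{\frac1p},$$
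so that $\widetilde N^{s-1}\leq2^sN^{s-1}$. Also,
$$\widetilde K_r(x)^q\leq\sum_{l\geq0}2^{-Lql}K_{2^{-l}r}(2^{-l}x)^q.$$
The monotonicity of $k$ gives $N(2^{-l}r)\geq2^{-nl}N(r)$. Using \eqref{balls}, \eqref{layer}, \eqref{radial}, and \eqref{capeq}, we obtain
\begin{align*}
\widetilde S(r)&\leq\sum_{l\geq0}2^{-Lql}\int_{(2^{-l}r,\infty)}\cp(B_{2^lt})\,d\nu_q(t)\leq C(n)\sum_{l\geq0}2^{(n-Lq)l}S(2^{-l}r)\\
&\leq C(n)\BB_qN(r)^{1-s}\sum_{l\geq0}2^{(ns-Lq)l}.
\end{align*}
The last sum equals $2$, which proves the claim.

We now apply Proposition \ref{main} (if $q<1$) or Corollary \ref{above1} (if $q\geq1$) to $\widetilde K$. Together with \eqref{capeq} this gives
$$\int_{\RR^n}(K*f)^q\,d\cp\leq C\int_{\RR^n}(\widetilde K*f)^q\,d\widetilde{\cp}\leq C(1+\BB_{q_1})\int_{\RR^n}f^s(\widetilde K*f)^{q-s}\,dx.$$
The last integral is at most $J_q(f)$, because $\widetilde K\geq K$ and $q\leq s$.
\end{proof}

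\begin{proof}[Proof of Theorem \ref{General}]
Suppose that $q\geq s$, and let $u=K*f$ with $f\geq0$ arbitrary. Lemma \ref{IBP} gives $u^{q/s}\leq CK*(fu^{q/s-1})$, and \eqref{adamsK} follows from \eqref{CSI}. This is the argument of \cite[Remark 3.2]{OP4}.

Suppose that $q<s$. The lower bound in (ii) is contained in Proposition \ref{nec}. If $f\in L^s$, then $\widetilde K*f$ is finite a.e. Hence Proposition \ref{major} and Lemma \ref{B1} give (i), the upper bound in (ii), and the first part of (iii). The assertion on doubling kernels follows from Proposition \ref{main} and Corollary \ref{above1}.
\end{proof}

\begin{remark}\label{growth}\rm
The condition $K*f\not\equiv\infty$ is not enough for all kernels. For $K=\chi_{B_1}$ we have $A_q<\infty$ for every $q>0$. Let $q<s$ and $f(x)=\exp(e^{a|x|})$, where $(s-q)e^{a/2}>s$. Then $K*f$ is finite everywhere and $K*f(x)\geq c\exp(e^{a/2}e^{a|x|})$. Thus $J_q(f)<\infty$, while the left-hand side of \eqref{adamsK} is infinite.
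\end{remark}

\section{Proof of Theorem \ref{Riesz}}

\begin{proof}[Proof of Theorem \ref{Riesz}]
The function $K(x)=\gamma(n,\alpha)|x|^{\alpha-n}$ is a kernel because $\alpha s<n$, and it is doubling with $D=2^{n-\alpha}$. By scaling, $\cp(B_t)=t^{n-\alpha s}\cp(B_1)$. For $0<q\leq1$ put $\delta=(n-\alpha)(q-q_*)$. Then
$$n-\alpha s-(n-\alpha)q=-\delta,\qquad n-(n-\alpha)p=\frac\delta{s-1}.$$
If $q\leq q_*$, then $K\notin L^p_{\rm loc}$. By Proposition \ref{nec}, inequality \eqref{weak} fails, which proves (ii).

If $q_*<q\leq1$, then \eqref{SN} gives
$$S(r)=\gamma(n,\alpha)^q\cp(B_1)\frac{(n-\alpha)q}\delta\,r^{-\delta},\qquad N(r)=\gamma(n,\alpha)^pn|B_1|\frac{s-1}\delta\,r^{\frac\delta{s-1}}.$$
Hence $\BB_q\simeq(q-q_*)^{-s}$ uniformly for $q\in(q_*,1]$. The constants in Propositions \ref{main} and \ref{nec} are also uniform on this interval, so (i) follows for these $q$. For $q>1$, apply Theorem \ref{General}(i) and (iii).
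\end{proof}

\section{Proof of Theorem \ref{Spaces}}

Given Theorem \ref{General}, the proof is an adaptation of \cite[Sections 5 and 8]{OP4}. Constants in this section may depend on $K$, $n$, $s$, and $q$.

\begin{lemma}\label{phi} Let $0<q<s$, $w\geq0$, and $\|w\|_{L^q(\cp)}\leq1$. There is $\varphi\geq0$ such that $K*\varphi\geq w$ everywhere and $J_q(\varphi)+\|\varphi\|_{O_q}\leq C$. If $w$ is bounded, then $\varphi\in L^s$.
\end{lemma}

\begin{proof}
We may assume $w\not\equiv0$. For $i\in\mathbb Z$ choose $g_i\geq0$ with $K*g_i\geq1$ on $\{w>2^i\}$ and $\|g_i\|_{L^s}^s\leq\cp(\{w>2^i\})+2^{-iq-|i|}$. Then $g=\sup_i2^{(i+1)\theta}g_i$ satisfies $K*g\geq w^\theta$ and $\|g\|_{L^s}\leq C$. Put
$$W=\min\{(K*g)^{1/\theta},\sup w\}.$$
We have $W\geq w$, and $\|W\|_{L^q(\cp)}\leq C$ by \eqref{CSI}. Lemma \ref{IBP} with $a=\frac1\theta-1$ gives $K*(gW^{1-\theta})\geq cW$. Take $\varphi=c^{-1}gW^{1-\theta}$. Then $K*\varphi\geq W$ and $\int\varphi^sW^{q-s}dx\leq c^{-s}\|g\|_{L^s}^s$. This bounds both $J_q(\varphi)$ and $\|\varphi\|_{O_q}$. If $w$ is bounded, then so is $W$, and $\varphi\in L^s$.
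\end{proof}

\begin{proof}[Proof of Theorem \ref{Spaces}]
Let $0\leq f\in O_q$ and $\delta>\|f\|_{O_q}$. Choose $w$ with $\|w\|_{L^q(\cp)}\leq1$ and $\int f^sw^{q-s}dx<\delta^s$. With $\varphi$ from Lemma \ref{phi}, put $h=f+\delta\varphi$. Then $h\in O_q$, as one sees by using a multiple of the maximum of the weights for $f$ and $\varphi$. Since $K*h\geq\delta K*\varphi\geq\delta w$,
\begin{equation}\label{Jh}
J_q(h)\leq2^{s-1}\Big(\delta^{q-s}\int_{\RR^n}f^sw^{q-s}\,dx+\delta^qJ_q(\varphi)\Big)\leq C\delta^q.
\end{equation}
This shows that $\|f\|_{KV_q}\lesssim\|f\|_{O_q}$.

Suppose that $f$ is also bounded and compactly supported. Then $w$ may be replaced by $\min\{w,M\}$ for a large $M$, so we can arrange that $h\in L^s$. Theorem \ref{General}(iii) and \eqref{Jh} give
$$\|K*f\|_{L^q(\cp)}\leq\|K*h\|_{L^q(\cp)}\leq C\delta.$$
By monotone convergence, the first inequality in \eqref{OKV} holds for all $f$.

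Next, let $f\geq0$ be nonzero with $T:=\|K*f\|_{L^q(\cp)}<\infty$. The choice $w=(K*f)/T$ gives
$$T\lesssim\|f\|_{O_q}\leq T^{1-\theta}J_q(f)^{\frac1s},$$
and therefore
\begin{equation}\label{TOJ}
T\lesssim\|f\|_{O_q}\lesssim J_q(f)^{\frac1q}.
\end{equation}
This proves \eqref{adamsK} for such $f$. Every nonnegative $h\in O_q$ has $K*h\in L^q(\cp)$, so \eqref{TOJ} applies to it. Hence $\|f\|_{O_q}\lesssim\|f\|_{KV_q}$, and each term in \eqref{norms} is at most a constant times the next. To close the chain in \eqref{norms}, take $\delta>\|v\|_{L^q(\cp)}$, apply Lemma \ref{phi} to $w=|v|/\delta$, and use $f=\delta\varphi$.

For the converse, note that bounded functions with compact support belong to $O_q$, and that \eqref{TOJ} was derived from the first inequality in \eqref{OKV} alone.
\end{proof}

\section{The inhomogeneous case}

The Bessel kernel $G_\alpha$ is positive, integrable, and radially decreasing. For $|x|\leq1$ it satisfies $G_\alpha(x)\simeq|x|^{\alpha-n}$ if $\alpha<n$, and $G_\alpha(x)\lesssim\log(2/|x|)$ if $\alpha\geq n$. For $|x|\geq1$ it satisfies $G_\alpha(x)\simeq|x|^\kappa e^{-|x|}$ with $\kappa=\frac{\alpha-n-1}2$; see \cite[Section 1.2]{AH}. This kernel is not doubling, so the last assertion of Theorem \ref{Bessel} needs a separate argument.

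\begin{proof}[Proof of Theorem \ref{Bessel}]
Write $K=G_\alpha$. If $\alpha s<n$ and $q\leq q_*$, then $K\notin L^p_{\rm loc}$, and $A_q=\infty$ by Proposition \ref{nec}.

In the remaining cases we must check that $\BB_q<\infty$ when $q<1$. Put $\alpha_0=\min\{\alpha,n/s\}$, so that
$$\delta:=(n-\alpha_0)q-(n-\alpha_0s)>0.$$
We have $k(t)\lesssim t^{\alpha_0-n}$ and $\cp(B_t)\lesssim t^{n-\alpha_0s}$ for $t\leq2$. The second bound follows from \eqref{balls} if $\alpha s<n$ and is trivial otherwise. For $t\geq1$ we have $\cp(B_t)\lesssim t^n$, while $k$ decays exponentially. Hence, for $r\leq1$,
$$S(r)\leq\sum_{j\geq0}k(2^jr)^q\cp(B_{2^{j+1}r})\lesssim r^{-\delta},\qquad N(r)\lesssim r^{\frac\delta{s-1}}.$$
For $r\geq1$ we have $S(r)\leq S(1)$ and $N(r)\leq\|K\|_{L^p}^p<\infty$. Thus $\BB_q<\infty$, and Theorem \ref{General} gives $A_q<\infty$.

Now let $f\geq0$ be nonzero, with $u=K*f\not\equiv\infty$ and $J_q(f)<\infty$. By Theorem \ref{General}(iii) we may assume $q<s$. By Proposition \ref{major}, it is enough to show that $\widetilde K*f\not\equiv\infty$.

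Put $U=K_1*f\leq u$ and $P(x)=(1+|x|)^{|\kappa|}e^{|x|}$. Since $K_1(x)\simeq(1+|x|)^\kappa e^{-|x|}$, we have
\begin{equation}\label{harnack}
U(y)\leq CP(x-y)U(x),\qquad x,y\in\RR^n.
\end{equation}
In particular $U$ is finite everywhere. On $B_1(y)$,
$$u\leq(K\chi_{B_1})*(f\chi_{B_2(y)})+CU(y),$$
and $f(B_2(y))\leq CU(y)$. As $K\in L^{\max\{p,1\}}$, the inequalities of Young and H\"older give $\int_{B_1(y)}u^p\,dx\leq CU(y)^p$. Another application of H\"older's inequality gives
\begin{equation}\label{mass}
f(B_1(y))\leq J_q(f)^{\frac1s}\Big(\int_{B_1(y)}u^p\,dx\Big)^{\frac1{s'}}\leq CJ_q(f)^{\frac1s}U(y)^{1-\theta}.
\end{equation}
Since $K_1\leq CK_1*\chi_{B_1}$, it follows from \eqref{harnack} and \eqref{mass} that
$$U(x)\leq C\int_{\RR^n}K_1(x-y)f(B_1(y))\,dy\leq CJ_q(f)^{\frac1s}U(x)^{1-\theta}\int_{\RR^n}K_1P^{1-\theta}\,dy.$$
The last integral converges because $\theta>0$. Thus $U$ is bounded, and by \eqref{mass} so is $y\mapsto f(B_1(y))$. Finally, $\widetilde K\in L^1$ by \eqref{tilde}, and hence
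$$\int_{B_1}\widetilde K*f\,dx=\int_{\RR^n}\widetilde K(y)f(B_1(y))\,dy<\infty.\qedhere$$
\end{proof}

\end{document}
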